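\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\hhat}{\hat{h}}
\newcommand{\hcrit}{\hat{h}_{\mathrm{crit}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Stability along almost every branch]
{Arboreal Galois groups of postcritically infinite maps:
Stability along almost every branch}
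\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Finite index theorems for arboreal Galois groups require eventual
stability, which is an open conjecture. We prove unconditionally that, for
any postcritically infinite rational map over a number field, ramification
at one level of the preimage tree prevents factorization at many later
levels. Assuming the $abc$ conjecture, we deduce that a postcritically
infinite polynomial $z^d+c$ satisfies the eventual stability and finite
index conjectures outside a closed set of branches of measure zero, at
every root point that is neither periodic nor postcritical. We also obtain
an asymptotic form of stability for all postcritically infinite rational
maps.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General notation}

Throughout, $K$ is a number field, $f\in K(z)$ has degree $d\geq 2$, and
$f^n$ is its $n$-th iterate. We fix a root point $x_0\in\PP^1(K)$ and always
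assume that it is \emph{not postcritical}, meaning that
$x_0\neq f^i(\gamma)$ for every critical point $\gamma$ and every $i\geq1$.
The disjoint union of the sets $f^{-n}(x_0)$ is then a regular $d$-ary
rooted tree $T_\infty$. Put
\[ K_n:=K(f^{-n}(x_0)), \qquad G_\infty:=\varprojlim_n\Gal(K_n/K). \]
The \emph{arboreal Galois group} $G_\infty$ acts faithfully on $T_\infty$.
Its orbits on level $n$ correspond to the irreducible factors of the
equation $f^n(z)=x_0$ over $K$.

\subsection{Postcritically infinite maps and eventual stability}

For quadratic polynomials with finite critical orbit, the largest possible
group $G_\infty$ has been described by Pink \cite{Pink} and by Benedetto,
Ghioca, Juul, and Tucker \cite{BGJT}. Here we treat maps that are
\emph{postcritically infinite}, that is, have a critical point with infinite
orbit. For such a quadratic polynomial and a nonperiodic root point, the
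group $G_\infty$ is expected to have finite index in $\Aut(T_\infty)$; see
\cite[Conjecture~3.11]{Jones}, and see \cite{BDGHT} for general maps.

A subgroup of finite index has boundedly many orbits on the levels of the
tree. When $G_\infty$ has this property, the pair $(f,x_0)$ is called
\emph{eventually stable}. Jones and Levy \cite{JL} conjectured that this
holds whenever $x_0$ is not periodic. Certain power maps have to be excluded
\cite{TZ}, but the conjecture is open for postcritically infinite maps, even
in degree~$2$.

\subsection{Earlier work}

Gratton, Nguyen, and Tucker \cite{GNT} derived finite index for monic
integer quadratic polynomials from the $abc$ conjecture, provided that all
iterates are irreducible. The conditional theorem of Bridy and Tucker
\cite{BT} for cubic polynomials likewise has eventual stability among its
hypotheses. Eventual stability itself is known under local conditions of
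Eisenstein type \cite{HJM,JL} and in explicit families \cite{DHJ}. Lower
bounds for the degrees of all iterated preimages also follow from results
toward the dynamical Lehmer problem, such as \cite{HS,Mello}, which concern
special classes of polynomials.

The difficulty in using Diophantine finiteness theorems is that every
factorization replaces $K$ by a larger field. For each individual factor one
may be able to bound the level of its next factorization, but this does not
stop the process from continuing forever.

\subsection{Our results}

We prove two unconditional estimates that are uniform in these larger
fields. The first (Theorem~\ref{thm:disc}) shows that a single factorization
forces a shortage of ramification at a long run of \emph{earlier} levels.
The second (Theorem~\ref{thm:runge}) shows that for $z^d+c$, the next
factorization comes soon or never. The $abc$ conjecture, applied over one
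fixed field, says that there is no shortage of ramification on average.
Together these facts give Theorems~\ref{thm:uni} and~\ref{thm:general}, which
impose no condition on the reduction of $f$ or $x_0$ at any prime.

We do not prove the full conjecture of Jones and Levy. A set of branches of
measure zero remains, and we discuss it in Remark~\ref{rem:left}.

By \emph{the $abc$ conjecture} we mean the following statement, for every
number field $K$. If $E$ is a reduced effective divisor on $\PP^1_K$ and
$\eps>0$, then
\begin{equation}
\label{eq:abc}
\frac{1}{[K:\QQ]}\sum_{X\in E \bmod \mathfrak p}\log N\mathfrak p
\;\geq\; (\deg E-2-\eps)\,h(X)-O_{K,E,\eps}(1)
\end{equation}
for all $X\in\PP^1(K)$ outside $E$. Here $h$ is the absolute logarithmic
height, and the sum is over the primes of $K$ modulo which $X$ meets $E$.
This is equivalent to the usual three-term form, by the argument of Elkies
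\cite{Elkies}; see \cite[Section~14.4]{BG}. A proof has recently been
announced by OpenAI, as reported for example in \cite{H10}. We have not
checked that proof, and we keep \eqref{eq:abc} as a hypothesis.

\subsection{Branches of the tree}

A \emph{branch} is a sequence $\xi=(x_n)_{n\geq0}$ starting at the root, with
$f(x_{n+1})=x_n$. The branches form a compact space $\partial T$. We give it
the probability measure $\nu$ for which the branches through any node of
level $n$ have measure $d^{-n}$. For a branch $\xi$, write
\[ D_n=D_n(\xi):=[K(x_n):K]. \]

\begin{defin}
A branch \emph{splits at level $n$} if $D_n<d\,D_{n-1}$. A node $x$ is
\emph{stable} if $\Gal(\Kbar/K(x))$ is transitive on $f^{-k}(x)$ for every
$k\geq1$. We let $B\subseteq\partial T$ be the set of branches that split at
infinitely many levels, or equivalently, that contain no stable node.
\end{defin}

The set $B$ is closed and Galois invariant. By compactness, $(f,x_0)$ is
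eventually stable if and only if $B=\varnothing$. A branch lies in $B$ exactly
when $D_n/d^n\to0$, so $B$ is unchanged by a finite extension of $K$. Note
also that a branch which splits at level $n$ over $K$ still does so over any
extension of $K$.

\subsection{Main results}

\begin{thm}
\label{thm:uni}
Assume the $abc$ conjecture. Let $f(z)=z^d+c\in K[z]$ be postcritically
infinite, and let $x_0\in K$ be any point that is not postcritical.
\begin{enumerate}
\item We have $\nu(B)=0$. In particular, for each $\eps>0$ there is an $M$
such that, for every $n$, some set of at most $M$ irreducible factors of
$f^n(z)-x_0$ has total degree at least $(1-\eps)d^n$.
\item Suppose also that $x_0$ is not periodic and that $\mu_d\subseteq K$.
Let $U\subseteq\partial T\smallsetminus B$ be compact, open, and Galois
invariant, and let $T_U$ be the union of the branches in $U$. Then the image
of $G_\infty$ has finite index in the group of all automorphisms of $T_U$
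that commute with multiplication by $\mu_d$ on sibling nodes. For $d=2$,
this group is $\Aut(T_U)$.
\end{enumerate}
\end{thm}

Part~(1) says that $(f,x_0)$ is \emph{settled}, in the terminology of Jones
and Boston \cite{JB}. It allows $\nu(U)$ in part~(2) to be arbitrarily close
to~$1$. For arbitrary maps we prove the following.

\begin{thm}
\label{thm:general}
Assume the $abc$ conjecture. Let $f\in K(z)$ be postcritically infinite, let
$x_0\in\PP^1(K)$ be any point that is not postcritical, and let $0<\eps<1$.
\begin{enumerate}
\item The measure of the set of branches that split at some level in
$[\eps n,n]$ tends to $0$ as $n\to\infty$. In particular, all but $o(d^n)$
points of $f^{-n}(x_0)$ have degree at least $d^{(1-\eps)n}$ over $K$.
\item For all large $n$, every point of $f^{-n}(x_0)$ of degree at least
$\eps d^n$ is stable.
\end{enumerate}
\end{thm}

To state the main unconditional estimate, let $\hhat$ be the canonical height
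of $f$, and put
\[ \hcrit:=\sum_\gamma (e_\gamma-1)\hhat(\gamma), \]
where $\gamma$ runs over the critical points and $e_\gamma$ is the local
degree. Thus $\hcrit>0$ if and only if $f$ is postcritically infinite. Given
a branch and a finite set $\Sigma$ of places of $K$ containing the infinite
ones, let
\[ \tau_n=\tau_n(\xi):=\frac{1}{[K(x_n):\QQ]}\sum_{\mathfrak p\notin\Sigma}
\ord_{\mathfrak p}\big(\mathfrak d_{K(x_n)/K}\big)\log N\mathfrak p \]
be the logarithmic relative root discriminant of $K(x_n)$ away from $\Sigma$.

\begin{thm}
\label{thm:disc}
Let $f$ be postcritically infinite. After replacing $K$ by a suitable finite
extension, there are a finite set $\Sigma$ of places and constants $k_0$ and
$C$ such that, for every branch, every $m\geq1$, and every $k\geq k_0$,
\begin{equation}
\label{eq:disc}
\tau_m-\tau_{m-1}\;\leq\;
\hcrit\cdot\frac{[K(x_{m+k}):K(x_{m+k_0})]}{d^{\,k-k_0}}
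+C\sqrt{\frac{d^k}{D_m}}\,\log\big(2d^kD_m\big).
\end{equation}
\end{thm}

The essential feature of \eqref{eq:disc} is that $k$ may be as large as a
constant multiple of $\log D_m$. Its proof is modeled on the Hodge index
proof of the Weil bound for curves over finite fields. It plays the role, on
a sequence of curves of growing degree, of the quantitative equidistribution
theorem of Favre and Rivera-Letelier \cite{FRL} on $\PP^1$.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects local estimates and the intersection theory
that we need. In Section~\ref{sec:curves} we study the curves that
parametrize pairs of nodes at a given distance in the tree, and we bound the
congruences among such pairs. Inertia groups produce congruences of exactly
this kind, and Theorem~\ref{thm:disc} follows in Section~\ref{sec:disc}.
Section~\ref{sec:runge} applies Runge's method to $z^d+c$. The $abc$
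conjecture enters only in Section~\ref{sec:obtain}, where we prove
Theorems~\ref{thm:general} and~\ref{thm:uni}.


\section{Preliminary results}
\label{sec:prelim}

From now on $f$ is postcritically infinite, and we enlarge $K$ so that all
critical points are $K$-rational. The letter $C$ denotes a positive constant
that may change from line to line. All constants depend only on $K$, $f$,
$x_0$, and the set $\Sigma$ chosen below.

\subsection{Heights and local estimates}

For each place $v$ of $K$, let $n_v:=[K_v:\QQ_v]/[K:\QQ]$, and fix an
embedding of $\Kbar$ in $\CC_v$, with its standard absolute value. For finite
$v$ with uniformizer $\pi_v$, put $\epsilon_v:=-\log|\pi_v|_v$. Then
$n_v\epsilon_v=[K:\QQ]^{-1}\log N\mathfrak p_v$.

For $x,y\in\PP^1(\CC_v)$, written as vectors in $\CC_v^2$, let
\[ \lambda_v(x,y):=-\log\frac{|x\wedge y|_v}{\|x\|_v\|y\|_v}\geq0, \]
using the maximum norm at finite places and the Euclidean norm at infinite
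places. Thus $e^{-\lambda_v}$ is the chordal metric. Discs, Lipschitz
constants, and the derivative $f^\#_v$ will all refer to this metric.

We normalize $h$ with the same norms, so that $h\geq0$ and $h=\hhat+O(1)$. In
particular, the nodes of $T_\infty$ have bounded height. By the product
formula, any finite Galois invariant family of pairs $(x,y)$ with $x\neq y$
satisfies
\begin{equation}
\label{eq:product}
\sum_{(x,y)}\sum_v n_v\lambda_v(x,y)=\sum_{(x,y)}\big(h(x)+h(y)\big).
\end{equation}

Let $F$ be a homogeneous lift of $f$, and define a form $H$ of bidegree
$(d-1,d-1)$ and a function $r_v$ by
\[ F(u)\wedge F(u')=(u\wedge u')\,H(u,u'), \qquad
r_v(u):=\sum_\gamma(e_\gamma-1)\lambda_v(u,\gamma). \]
Note that $H(u,u)$ is a nonzero constant times
$\prod_\gamma(u\wedge\gamma)^{e_\gamma-1}$.

\begin{lemma}
\label{lem:local}
There are constants $C_v\geq0$, zero for all but finitely many $v$, such that
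for all $u,u'\in\PP^1(\CC_v)$:
\begin{enumerate}
\item $\lambda_v(f(u),f(u'))\geq\lambda_v(u,u')-C_v$;
\item $-\log f_v^\#(u)\leq r_v(u)+C_v$;
\item if $H(u,u')=0$, then $\lambda_v(u,u')\leq r_v(u)+C_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
All implied constants below equal $1$ for almost all $v$. Represent $u,u'$ by
unit vectors. Since $\|F(u)\|_v\asymp1$, the map $f$ multiplies the distance
from $u$ to $u'$ by a factor comparable to $|H(u,u')|_v\ll1$. This gives~(1),
and also $f_v^\#(u)\asymp|H(u,u)|_v\asymp e^{-r_v(u)}$, which gives~(2). The
unit vectors can be chosen with $\|u-u'\|_v\ll|u\wedge u'|_v$. If
$H(u,u')=0$, it follows that $|H(u,u)|_v\ll|u\wedge u'|_v$, proving~(3).
\end{proof}

Fix any finite set $\Sigma$ containing the infinite places, the places of
residue characteristic at most $d$, the places of bad reduction of $f$, the
places with $C_v\neq0$, and the places at which two distinct critical points
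are congruent. Every prime dividing $[K_n:K]$ is at most $d$, so $K_n/K$ is at
most tamely ramified outside $\Sigma$.

\begin{lemma}
\label{lem:inverse}
Let $g\in\CC_v(z)$ be $\Lambda$-Lipschitz, with $\Lambda\geq1$, and suppose
that $\delta:=g_v^\#(y)>0$. Then $g$ has an analytic inverse branch, sending
$g(y)$ to $y$, on the open disc of radius $a_v(\delta/\Lambda)^2$ about
$g(y)$. Here $a_v=1$ for finite $v$, and $a_v>0$ is an absolute constant for
infinite $v$.
\end{lemma}

\begin{proof}
Composing with isometries, assume that $y=g(y)=0$. If $v$ is finite, then $g$
maps $\{|z|_v<1/\Lambda\}$ into the unit disc. Hence $g=\sum g_iz^i$ with
$|g_i|_v\leq\Lambda^i$ and $|g_1|_v=\delta$. On $\{|z|_v<\delta/\Lambda^2\}$
the linear term strictly dominates the others, so $g$ maps this disc
isomorphically onto the disc of radius $\delta^2/\Lambda^2$. If $v$ is
infinite, then $g$ maps $\{|z|<1/(2\Lambda)\}$ into the unit disc, so
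$|g_i|\leq(2\Lambda)^i$. The claim follows from Rouch\'e's theorem on the
circle $|z|=\delta/(16\Lambda^2)$.
\end{proof}

Let $\mu_{f,v}$ be the canonical $f$-invariant probability measure on the
Berkovich projective line over $\CC_v$. We write $t^+:=\max\{t,0\}$.

\begin{lemma}
\label{lem:tail}
There is a $\kappa>0$ such that for all $v\in\Sigma$, all
$y\in\PP^1(\CC_v)$, and all $t\geq0$,
\[ \int\big(\lambda_v(\cdot,y)-t\big)^+\,d\mu_{f,v}\leq Ce^{-\kappa t}. \]
For $v\notin\Sigma$, the integral is zero.
\end{lemma}

\begin{proof}
Let $\omega_v$ be the Fubini--Study measure for infinite $v$, and the unit
mass at the Gauss point for finite $v$. Then
$\mu_{f,v}=\omega_v+dd^c\phi_v$, where $\phi_v$ is continuous and is H\"older
for the chordal metric \cite[Section~6]{FRL}, and $\phi_v=0$ for
$v\notin\Sigma$. Write $g$ for the integrand. Then $\eta:=dd^cg+\delta_y$ is a
probability measure on the closed disc of radius $e^{-t}$ about $y$, and
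\[ \int g\,d\mu_{f,v}=\int g\,d\omega_v+\int\big(\phi_v-\phi_v(y)\big)\,d\eta. \]
The first term on the right is zero for finite $v$ and $O(e^{-2t})$ for
infinite $v$. The second is $O(e^{-\kappa t})$ by H\"older continuity.
\end{proof}

\subsection{Intersection theory on curves}

Let $Y$ be a smooth, projective, geometrically connected curve over $K$. We
use Zhang's adelic metrics \cite{Zhang}, written as \emph{adelic divisors}
$\overline D=(D,(g_{D,v})_v)$ with real coefficients. Here $g_{D,v}$ is a
Galois invariant Green function for $D$ on the analytic space of $Y$ over
$\CC_v$, and for almost all $v$ it is induced by a fixed integral model.
Differences of semipositive adelic divisors are called \emph{integrable}.
They carry a symmetric bilinear intersection pairing, which we normalize to
be invariant under extension of $K$.

We need two facts. First, by \cite{CLT},
\begin{equation}
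\label{eq:induction}
\overline D\cdot\overline E=h_{\overline E}(D)
+\sum_vn_v\int g_{D,v}\;c_1(\overline E)_v .
\end{equation}
Here $h_{\overline E}(D)$ is the sum of the heights of the geometric points of
$D$, with multiplicity. It equals $\sum_vn_v\sum_{P\in D}g_{E,v}(P)$ when $D$
and $E$ have disjoint supports. Second, the Hodge index theorem of Faltings
and Hriljac, in its adelic form \cite{YZ}, states that $\overline D^2\leq0$ for
every integrable $\overline D$ of degree zero. Suppose that $\overline L$ is
integrable of degree $\ell>0$, with $\overline L^2=0$. Applying the theorem to
$\overline D-(\deg D/\ell)\overline L$ gives
\begin{equation}
\label{eq:hodge}
\overline D^2\leq\frac{2\deg D}{\ell}\;\overline D\cdot\overline L
\qquad\text{for every integrable }\overline D.
\end{equation}


\section{Pairs of nodes at a given distance}
\label{sec:curves}

For $k\geq0$, let $V_k\subseteq\PP^1\times\PP^1$ be the curve
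$H(F^k(x),F^k(x'))=0$. It contains every pair with
\begin{equation}
\label{eq:pairs}
f^k(x)\neq f^k(x') \qquad\text{and}\qquad f^{k+1}(x)=f^{k+1}(x').
\end{equation}
Its equation divides that of the curve $f^{k+1}(x)=f^{k+1}(x')$. Hence $V_k$ is
reduced, and on each geometric component $W$ of $V_k$ the two projections
$p_1,p_2$ have the same degree $\ell_W\geq1$.

Let $h_W\geq0$ be the sum of $\hhat(x)$ over the points $(x,x)$ where $W$ meets
the diagonal, counted with intersection multiplicity. The curve $V_k$ cuts out
on the diagonal the pullback under $f^k$ of the ramification divisor of $f$.
Since $\hhat\circ f=d\,\hhat$, we obtain
\begin{equation}
\label{eq:sums}
\sum_W\ell_W=(d-1)d^k \qquad\text{and}\qquad \sum_Wh_W=\hcrit .
\end{equation}

\subsection{The number of components}

\begin{prop}
\label{prop:components}
The number of geometric components of $V_k$ is bounded independently of $k$.
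\end{prop}

\begin{proof}
\textbf{Step 1}. We work over $\CC$. Let $\mathcal P$ be the union of the
forward orbits of the critical points, including the critical points
themselves. Only finitely many points have two or more preimages in
$\mathcal P$, since such a point is either where two of these orbits merge or
where one of them enters its cycle. Fix a critical point $\gamma$ with
infinite orbit. We can then choose $j\geq1$ such that $b:=f^j(\gamma)$ is not
critical and is the only preimage of $f(b)$ in $\mathcal P$. It follows that
$p_1:V_0\to\PP^1$ is unramified over $b$, and that $b'\notin\mathcal P$
whenever $(b,b')\in V_0$.

\medskip

\textbf{Step 2}. Let $N$ be the normal subgroup of the monodromy group of $f^k$
generated by the local monodromies around $b$. Let $s$ be the number of its
orbits on a general fiber. We claim that $s\leq2d^j$.

This is clear for $k\leq j$, so let $k>j$. The orbits of $N$ form a system of
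blocks. By L\"uroth's theorem, this system gives a decomposition
$f^k=g\circ y$, where $\deg g=s$ and $g$ is unramified over $b$. Write
$\CC(y,f^{k-j})=\CC(w)$, with $y=R_1\circ w$ and $f^{k-j}=R_2\circ w$. Then
\[ g\circ R_1=f^j\circ R_2. \]
At each point of $R_2^{-1}(\gamma)$, the local degree of $R_1$ is therefore at
least twice that of $R_2$. The Riemann--Hurwitz formula for $R_1$ yields
$2\deg R_1-2\geq\deg R_2$. Thus $s=d^j\deg R_2/\deg R_1\leq2d^j$, as claimed.

\medskip

\textbf{Step 3}. Let $W$ be a component of $V_k$, and let $W_0\subseteq V_0$ be
its image under $f^k\times f^k$. Choose a general point $(u,u')\in W_0$, and
put $\Omega:=f^{-k}(u)$ and $\Omega':=f^{-k}(u')$. The fiber of $W$ over
$(u,u')$ is an orbit of the monodromy group
$\Gamma\subseteq\Sym(\Omega)\times\Sym(\Omega')$ of $f^k\times f^k$ over $W_0$.

Consider a general loop that runs from $u$ to a point near $b$, circles $b$,
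and returns along the same path. By Step~1 it lifts through $p_1$ to a closed
loop in $W_0$. The second projection of this lift circles a point
$b'\notin\mathcal P$, and so it acts trivially on $\Omega'$. Hence
$N\times\{1\}\subseteq\Gamma$.

The projection of $\Gamma$ to $\Sym(\Omega')$ has index at most
$\ell_{W_0}<d$ in a transitive group, so its orbits have at least $d^{k-1}$
elements. Every orbit of $\Gamma$ on $\Omega\times\Omega'$ therefore has at
least $(d^k/s)\,d^{k-1}$ elements. Computing the degree of $f^k\circ p_1$ on
$W$ in two ways gives
\[ d^k\ell_W=\ell_{W_0}\deg(W/W_0)\geq\frac{d^{2k-1}}{2d^j}. \]
By \eqref{eq:sums}, there are at most $2d^{j+2}$ components.
\end{proof}

The number of components is nondecreasing in $k$, so it is constant from some
$k_0$ on. For $k\geq k_0$, each component $W$ of $V_k$ is then the full
preimage of a component $W'$ of $V_{k_0}$, and
\begin{equation}
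\label{eq:ell}
\ell_W=d^{\,k-k_0}\ell_{W'}.
\end{equation}
Enlarge $K$ so that the components of $V_{k_0}$ are defined over $K$. The same
then holds for every $V_k$. We will prove Theorem~\ref{thm:disc} for any such
$K$ and any $\Sigma$ as in Section~\ref{sec:prelim}.

\subsection{A bound for congruences between nodes}

For a finite set $Z$ of pairs of distinct points of $\PP^1(\Kbar)$, define
\[ I(Z):=\sum_{(x,x')\in Z}\;\sum_{v\notin\Sigma}n_v\lambda_v(x,x'). \]

\begin{prop}
\label{prop:weil}
Let $W$ be a component of $V_k$, let $n>k$, and let $2d^k\leq Q\leq2d^n$. Let
$Z$ be a Galois invariant set of at most $Q\ell_W$ points $(x,x')\in W$ with
$x,x'\in f^{-n}(x_0)$ and $x\neq x'$. Then
\[ I(Z)\leq\frac{|Z|}{\ell_W}\,h_W+C\sqrt{|Z|\,\ell_W}\,\log Q, \]
where $C$ does not depend on $k$, $n$, $Q$, $W$, or $Z$.
\end{prop}

\begin{proof}
Write $\ell:=\ell_W$, and assume that $Z\neq\varnothing$. Since $x_0$ is not
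postcritical, $f^{k+1}$ is unramified at both coordinates of each point of
$Z$. These points are therefore smooth on $W$, and we regard them as points of
the normalization $Y$ of $W$.

Let $\overline L$ be the pullback under $p_1:Y\to\PP^1$ of $\mathcal O(1)$ with
its canonical $f$-invariant metric. It has degree $\ell$, height function
$\hhat\circ p_1$, and curvature measures $p_1^*\mu_{f,v}$, and it satisfies
$\overline L^2=0$. Put
\[ T_v:=\begin{cases} A\log Q&\text{if }v\in\Sigma,\\
0&\text{if }v\notin\Sigma,\end{cases} \]
where $A$ is a sufficiently large constant. Observe that $k+1\leq\log_2Q$.

\medskip

\textbf{Step 1}. We construct a Green function for $Z$. For $z=(x,x')\in Z$, let
\[ t_{z,v}:=T_v+2\sum_{i=0}^k r_v\big(f^i(x')\big). \]
The nodes $f^i(x')$ are not critical and have bounded height. Hence
\eqref{eq:product} gives
\begin{equation}
\label{eq:tsum}
\sum_{z\in Z}\sum_vn_v\,t_{z,v}\leq C|Z|\log Q.
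\end{equation}

By Lemma~\ref{lem:local}, the map $g:=f^{k+1}$ is $\Lambda$-Lipschitz with
$\log\Lambda=(k+1)C_v$, and $\delta:=g_v^\#(x')$ satisfies
\[ -\log\delta\leq(k+1)C_v+\sum_{i=0}^kr_v\big(f^i(x')\big). \]
For $A$ large we thus have $e^{-t_{z,v}}\leq a_v\delta^2/\Lambda^3$ at every
place. So $g$ maps the open disc $\{\lambda_v(\cdot,x)>t_{z,v}\}$ into the
domain of the inverse branch at $x'$ given by Lemma~\ref{lem:inverse}.
Composing $g$ with that branch gives an analytic section of $p_1$ over this
disc, passing through $z$. Its image $U_{z,v}$ is a connected component of
$\{\lambda_v(p_1(\cdot),x)>t_{z,v}\}$ on which $p_1$ has degree one. Define
\[ g_{z,v}:=\begin{cases}\lambda_v(p_1(\cdot),x)-t_{z,v}&\text{on }U_{z,v},\\
0&\text{elsewhere},\end{cases}
\qquad g_{Z,v}:=\sum_{z\in Z}g_{z,v}. \]
Each $g_{z,v}$ is a nonnegative Green function for $z$ that is continuous and
subharmonic away from $z$. For almost all $v$, every $t_{z,v}$ is zero and
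$g_{Z,v}$ comes from the closure of $Z$ in a smooth model of $Y$. We obtain a
semipositive adelic divisor $\overline Z$.

To estimate its height at $z$, pass to a field over which all points of $Z$
are rational; this does not change the sum in \eqref{eq:tsum}. The divisor
$Z-p_1^*(x)$ does not contain $z$, and its Green function
$g_{Z,v}-\lambda_v(p_1(\cdot),x)$ is at least $-t_{z,v}$ at $z$. The adelic
divisor $(x,\lambda_v(\cdot,x))$ on $\PP^1$ has height $2h(x)\geq0$ at $x$.
Therefore $h_{\overline Z}(z)\geq-\sum_vn_vt_{z,v}$, and \eqref{eq:induction}
and \eqref{eq:tsum} yield
\begin{equation}
\label{eq:ZZ}
\overline Z^2\geq-C|Z|\log Q.
\end{equation}

Next, $\hhat(x)=d^{-n}\hhat(x_0)\leq C/Q$. Since $p_1$ has degree one on
$U_{z,v}$, we have
\[ \int g_{z,v}\;p_1^*\mu_{f,v}
=\int\big(\lambda_v(\cdot,x)-t_{z,v}\big)^+d\mu_{f,v}. \]
By Lemma~\ref{lem:tail}, this vanishes for $v\notin\Sigma$, and it is at most
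$C/Q$ for $v\in\Sigma$ once $A\geq1/\kappa$. Hence
\begin{equation}
\label{eq:ZL}
\overline Z\cdot\overline L\leq C|Z|/Q.
\end{equation}

\medskip

\textbf{Step 2}. Let $\Delta$ be the pullback to $Y$ of the diagonal. It has
degree $2\ell$. Define $\overline\Delta_0$ and $\overline\Delta$ by the Green
functions
\[ \lambda_v(p_1,p_2) \qquad\text{and}\qquad
g_{\Delta,v}:=\big(\lambda_v(p_1,p_2)-T_v\big)^+, \]
respectively. Both are semipositive, because they come from the metrics on
$\mathcal O(1,1)$ defined by $\|x\|_v\|x'\|_v$ and by
$\max\{|x\wedge x'|_v,\,e^{-T_v}\|x\|_v\|x'\|_v\}$.

The heights and Green functions of $\overline\Delta_0$ are nonnegative, so
$\overline\Delta_0^2\geq0$. The two Green functions differ by at most $T_v$.
Applying \eqref{eq:induction} to
$(\overline\Delta-\overline\Delta_0)\cdot(\overline\Delta+\overline\Delta_0)$
gives
\begin{equation}
\label{eq:DD}
\overline\Delta^2\geq-4\ell\sum_vn_vT_v\geq-C\ell\log Q.
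\end{equation}

Parts (1) and (3) of Lemma~\ref{lem:local} show that
\[ \lambda_v(p_1,p_2)\leq r_v\circ f^k\circ p_1+(k+1)C_v \]
on $Y(\CC_v)$, and hence on the whole analytic space by continuity. The map
$f^k\circ p_1$ pushes $p_1^*\mu_{f,v}$ forward to $\ell\mu_{f,v}$. Moreover,
\[ (r_v-t)^+\leq\sum_\gamma(e_\gamma-1)
\Big(\lambda_v(\cdot,\gamma)-\frac{t}{2d-2}\Big)^+ . \]
By Lemma~\ref{lem:tail}, the integral $\int g_{\Delta,v}\,p_1^*\mu_{f,v}$
therefore vanishes for $v\notin\Sigma$, and it is at most $C\ell/Q$ for
$v\in\Sigma$ if $A$ is large. Thus
\begin{equation}
\label{eq:DL}
\overline\Delta\cdot\overline L\leq h_W+C\ell/Q.
\end{equation}
Finally, $Z$ and $\Delta$ have disjoint supports, and every term in
\eqref{eq:induction} for $\overline Z\cdot\overline\Delta$ is nonnegative.
Keeping only the values $g_{\Delta,v}(z)$ with $v\notin\Sigma$, we get
\begin{equation}
\label{eq:ZD}
\overline Z\cdot\overline\Delta\geq I(Z).
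\end{equation}

\medskip

\textbf{Step 3}. Let $a:=\sqrt{|Z|/\ell}$, so that $a^2\leq Q$. The adelic
divisor $\overline Z+a\overline\Delta$ has degree $a(a+2)\ell$. Inserting
\eqref{eq:ZZ}--\eqref{eq:ZD} into \eqref{eq:hodge} gives
\[ 2a\,I(Z)-Ca^2\ell\log Q\leq
2a(a+2)\Big(a\,h_W+\frac{Ca(a+1)\ell}{Q}\Big). \]
Divide by $2a$, and use $h_W\leq\hcrit\leq C\ell$ and $(a+1)(a+2)\leq6Q$. The
result is
\[ I(Z)\leq a^2h_W+Ca\ell\log Q. \qedhere \]
\end{proof}


\section{Discriminants along a branch}
\label{sec:disc}

\subsection{The action of inertia}

For $v\notin\Sigma$ and a node $x$, let $e_v(x)$ be the size of the orbit of
$x$ under the inertia group at $v$. It is the ramification index of
$K_v(x)/K_v$. Put $\rho_m:=\tau_m-\tau_{m-1}$. By the discriminant formula for
tame extensions,
\begin{equation}
\label{eq:rho}
\rho_m=\frac1{D_m}\sum_u\sum_{v\notin\Sigma}n_v\epsilon_v
\Big(\frac1{e_v(f(u))}-\frac1{e_v(u)}\Big),
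\end{equation}
where $u$ runs over the conjugates of $x_m$. Every term is nonnegative.

\begin{lemma}
\label{lem:inertia}
Let $v\notin\Sigma$, let $x$ be a node of level $m+k$ with $m\geq1$, and let
$u:=f^k(x)$. Then
\[ \sum_{x'}\lambda_v(x,x')\geq
\epsilon_v\Big(\frac1{e_v(f(u))}-\frac1{e_v(u)}\Big), \]
where the sum is over the conjugates $x'$ of $x$ that satisfy
\eqref{eq:pairs}.
\end{lemma}

\begin{proof}
Let $O$ be the inertia orbit of $x$. Choose a point $y$ defined over
$K_v^{\mathrm{unr}}$ with the same reduction as $x$. Then $\lambda_v(x,y)$ is
at least $\epsilon_v/e_v(x)$, and so is $\lambda_v(x',y)$ for every $x'\in O$.
Hence $\lambda_v(x,x')\geq\epsilon_v/e_v(x)$ for all $x'\in O$.

Exactly $e_v(x)/e_v(f(u))$ elements of $O$ lie above $f(u)$, and exactly
$e_v(x)/e_v(u)$ of those lie above $u$. The remaining ones satisfy
\eqref{eq:pairs}.
\end{proof}

\subsection{The discriminant inequality}

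\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Let $n:=m+k$, and put
\[ Q:=2d^kD_m, \qquad \theta:=\frac{D_n}{d^{\,k-k_0}D_{m+k_0}}\leq1. \]
Let $Z$ be the set of pairs of conjugates of $x_n$ that satisfy
\eqref{eq:pairs}. Summing Lemma~\ref{lem:inertia} over these conjugates and
over $v\notin\Sigma$, and comparing with \eqref{eq:rho}, we find that
\[ D_n\rho_m\leq I(Z). \]

Let $W$ be a component of $V_k$, lying over the component $W'$ of $V_{k_0}$,
and consider $(x,x')\in Z\cap W$. There are $D_n$ choices for $x$. Given $x$,
there are at most $\ell_{W'}$ choices for $f^{k-k_0}(x')$, and then at most
$D_n/D_{m+k_0}$ choices for $x'$. By \eqref{eq:ell},
\[ |Z\cap W|\leq\theta D_n\ell_W\leq Q\ell_W. \]
Apply Proposition~\ref{prop:weil} to each set $Z\cap W$, and sum using
\eqref{eq:sums}. This gives
\[ I(Z)\leq\theta D_n\hcrit+C\,d^k\sqrt{\theta D_n}\,\log Q. \]
Since $\theta/D_n\leq d^{\,k_0-k}/D_m$, dividing by $D_n$ yields
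\eqref{eq:disc}.
\end{proof}

We record what this says, unconditionally, about a hypothetical
counterexample to eventual stability.

\begin{cor}
\label{cor:tower}
Suppose that $D_n=d^{\beta n+o(n)}$ along some branch, where $0<\beta<1$. Then
the fields $K(x_n)$ have bounded root discriminant away from $\Sigma$.
\end{cor}

\begin{proof}
Take $k=\lfloor\beta m/2\rfloor$ in \eqref{eq:disc}. The two terms on the right
are at most $d^{-(1-\beta)\beta m/2+o(m)}$ and $d^{-\beta m/4+o(m)}$. Hence
$\sum_m\rho_m$ converges.
\end{proof}


\section{The unicritical case}
\label{sec:runge}

In this section $f(z)=z^d+c$. We enlarge $K$ so that $\mu_{2d}\subseteq K$, and
we enlarge $\Sigma$ so that $c$ and $x_0$ are $\Sigma$-integers.

\begin{thm}
\label{thm:runge}
There is a constant $A$ with the following property. Let $u$ be a node of
degree $D$ over $K$. If $f^k(z)-u$ is irreducible over $K(u)$ for some
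$k\geq A\log(2D)$, then $u$ is stable.
\end{thm}

The proof uses Runge's method over number fields; compare
\cite[Section~9.6]{BG}. The passage from a factorization to a perfect power by
taking a norm is standard; see for example \cite{HJM}. We take the norm only
part of the way down the tree. This produces a curve with so many points at
infinity that one of them is avoided at every place.

\begin{proof}
It suffices to show that if $f^k(z)-u$ is irreducible over $K(u)$ and
$f^{k+1}(z)-u$ is not, then $k\leq C\log(2D)$. Let $j\geq1$ be minimal such
that
\begin{equation}
\label{eq:j}
(3/2)^{d^{j-1}}>d\,D\,|\Sigma|.
\end{equation}
Then $s:=d^j\leq C\log(2D)$, and we may assume that $k\geq j$. Put
\[ \Theta:=f^{-j}(u),\qquad E:=K(\Theta),\qquad X:=f^{k-j}(c)\in K. \]

\medskip

\textbf{Step 1}. Let $x\in f^{-k}(u)$ and $\theta:=f^{k-j}(x)$. The polynomial
$z^d+c-x$ is reducible over $K(x)$. By Kummer theory, and because $-1$ is a
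$d$-th power in $K$, the element $c-x$ is a $p$-th power in $K(x)$ for some
prime $p\mid d$. The minimal polynomial of $x$ over $K(\theta)$ is
$f^{k-j}(z)-\theta$. So the norm of $c-x$ to $K(\theta)$ is $X-\theta$, which
is therefore a $p$-th power in $K(\theta)$. The group $\Gal(E/K(u))$ is
transitive on $\Theta$. Conjugating one $p$-th root, we obtain elements
$y_\theta\in E$ with
\begin{equation}
\label{eq:y}
y_\theta^p=X-\theta \quad\text{and}\quad \sigma(y_\theta)=y_{\sigma\theta}
\qquad\text{for all }\theta\in\Theta,\ \sigma\in\Gal(E/K(u)).
\end{equation}

\medskip

\textbf{Step 2}. All nodes of $T_\infty$ are $\Sigma$-integral, and they are
uniformly bounded at each place. So for each $v\in\Sigma$ there is a constant
$B_v\geq1$ such that, for every node $\theta$, the $i$-th coefficient of the
binomial series $(1-\theta t)^{1/p}$ has absolute value at most $B_v^i$. These
coefficients are also $\Sigma$-integral.

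Call $v\in\Sigma$ \emph{large} if $|X|_v>2B_v$, and for each large $v$ fix a
root $X^{1/p}\in\CC_v$. Every $K$-embedding $\iota:E\to\CC_v$ at a large place
determines a \emph{pattern} $\eta(\iota)\in\mu_p^\Theta$ by
\[ \iota(y_\theta)=\eta(\iota)_\theta\,X^{1/p}
\big(1-\iota(\theta)/X\big)^{1/p}. \]
By \eqref{eq:y}, we have
$\eta(\iota\sigma)_\theta=\eta(\iota)_{\sigma\theta}$. The field $K(u)$ has $D$
embeddings over $K$ at each place. Hence the patterns $\eta(\iota)$ and their
multiples by $\mu_p$ lie in at most $pD|\Sigma|$ orbits of $\Gal(E/K(u))$.

This Galois group acts on $\Theta$ through the $j$-fold iterated wreath
product of $\mu_d$. Let $o_j$ be the number of orbits of that wreath product
on $\mu_p^\Theta$. Then $o_0=p$, and $o_{i+1}$ is the number of necklaces of
length $d$ in $o_i$ colors. Thus $o_1\geq3$ and
\[ o_{i+1}\geq o_i^d/d\geq2(o_i/2)^d. \]
By \eqref{eq:j}, it follows that $o_j>pD|\Sigma|$. We conclude that there is a
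pattern $\eta^*$ such that no $\eta(\iota)$ lies in $\mu_p\eta^*$.

\medskip

\textbf{Step 3}. Put $P:=p^s$ and $N:=sP$. Call an algebraic number
\emph{small} if it is $\Sigma$-integral and all of its conjugates have absolute
value at most $\exp(P^{O(1)})$ at every $v\in\Sigma$.

Because the elements of $\Theta$ are distinct, the ring
\[ R:=E[T,(Y_\theta)_{\theta\in\Theta}]\big/\big(Y_\theta^p-(T-\theta)\big) \]
is a domain. It is free of rank $P$ over $E[T]$, with basis the monomials
$Y^a$, where $0\leq a_\theta<p$. Consider elements
\[ \Phi=\sum_a\sum_{0\leq i<N}b_{a,i}T^iY^a\in R. \]
For a pattern $\eta$, let $\Phi_\eta\in E((t))$ be the result of substituting
\[ T=t^{-p},\qquad Y_\theta=\eta_\theta\,t^{-1}(1-\theta t^p)^{1/p}. \]
It has a pole of order less than $p(N+s)$, and
$\Phi_{\zeta\eta}(t)=\Phi_\eta(\zeta^{-1}t)$ for $\zeta\in\mu_p$.

We require that $\Phi_\eta\in E[[t]]$ for every $\eta\notin\mu_p\eta^*$. This
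imposes at most $(P-p)(N+s)$ linear conditions on the $PN$ unknowns $b_{a,i}$.
Since
\[ PN-(P-p)(N+s)=(p-1)sP+ps\geq2, \]
there is a nonconstant solution.

Each nonzero entry of this linear system is a root of unity times the
coefficient of $t^{pl}$, for some $l\leq N+s$, in a product
$\prod_\theta(1-\theta t^p)^{a_\theta/p}$. For every $l\geq0$ and
$v\in\Sigma$, all conjugates of that coefficient have absolute value at most
\begin{equation}
\label{eq:coeff}
\binom{l+sp}{l}B_v^l.
\end{equation}
The minors of the system are therefore small. By Cramer's rule, we may choose
a nonconstant solution $\Phi$ whose coefficients $b_{a,i}$ are all small.

\medskip

\textbf{Step 4}. We claim that $\beta:=\Phi(X,(y_\theta))\in E$ is small. It is
certainly $\Sigma$-integral. If $v\in\Sigma$ is not large, then $X$ and all
conjugates of the $y_\theta$ are bounded at $v$, and the required estimate is
immediate.

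Suppose that $v$ is large, and let $\iota:E\to\CC_v$ be a $K$-embedding. Then
$\iota(\beta)$ is the value of the series $\iota(\Phi_{\eta(\iota)})$ at
$t=X^{-1/p}$. By Step~2, this series has no polar part. We may therefore
discard the polar part of the expansion of each monomial $T^iY^a$. If
$M<p(N+s)$ is the order of the pole of that monomial, then by
\eqref{eq:coeff}, what remains has absolute value at most
\[ \sum_{pl\geq M}\binom{l+sp}{l}B_v^l(2B_v)^{M/p-l}
\leq(2B_v)^{N+s}\,2^{sp+1}. \]
Multiplying by $\iota(b_{a,i})$ and summing proves the claim.

\medskip

\textbf{Step 5}. Since $\Phi-\beta$ is a nonzero element of the domain $R$, its
norm to $E[T]$ is a nonzero polynomial. This polynomial vanishes at $T=X$. It
is the determinant of a $P\times P$ matrix whose entries are polynomials of
degree at most $N+s$ with small coefficients, so its own coefficients are
small. The height of a root is at most the projective height of the
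coefficient vector plus a constant. Therefore
\[ d^{\,k-j}\hhat(c)=\hhat(X)\leq P^{O(1)}\leq(2D)^{O(1)}. \]
Because $f$ is postcritically infinite, we have $\hhat(c)>0$. Hence
$k\leq C\log(2D)$.
\end{proof}


\section{Stability and the arboreal Galois groups}
\label{sec:obtain}

We now assume the $abc$ conjecture. By the remarks in the introduction, it
suffices to prove Theorems~\ref{thm:uni} and~\ref{thm:general} after a finite
extension of $K$, so we keep the enlargements made above.

\subsection{Ramification on average}

Given a critical point $\gamma$ and $m\geq1$, call a place $v\notin\Sigma$
\emph{simple for $(\gamma,m)$} if $\lambda_v(f^m(\gamma),x_0)=\epsilon_v$. The
next lemma is the usual deduction of nearly squarefree values from $abc$;
compare \cite{Granville,GNT}.

\begin{lemma}
\label{lem:simple}
For each critical point $\gamma$, as $m\to\infty$ we have
\[ \sum_{v\textup{ simple}}n_v\epsilon_v=d^m\hhat(\gamma)+o(d^m),
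\qquad
\sum_{\substack{v\notin\Sigma\\ v\textup{ not simple}}}
n_v\lambda_v(f^m(\gamma),x_0)=o(d^m). \]
\end{lemma}

\begin{proof}
Call the two sums $S_1$ and $S_2$. By \eqref{eq:product},
\[ S_1+S_2\leq d^m\hhat(\gamma)+O(1). \]
Fix $j\geq1$, and apply \eqref{eq:abc} with $\eps=1$ to the reduced divisor
$f^{-j}(x_0)$ and the point $X=f^{m-j}(\gamma)$. A place $v\notin\Sigma$ is
counted there exactly when $\lambda_v(f^m(\gamma),x_0)>0$. If such a place is
not simple, then this value is at least $2\epsilon_v$. Hence
\[ S_1+\tfrac12S_2\geq(1-3d^{-j})\,d^m\hhat(\gamma)-O_j(1). \]
As $j$ is arbitrary, both assertions follow.
\end{proof}

\begin{prop}
\label{prop:mean}
We have $\int_{\partial T}|\rho_m-\hcrit|\,d\nu\to0$ as $m\to\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:rho},
\begin{equation}
\label{eq:mean}
\int\rho_m\,d\nu=\frac1{d^m}\sum_{v\notin\Sigma}n_v\epsilon_v
\sum_{u\in f^{-m}(x_0)}\Big(\frac1{e_v(f(u))}-\frac1{e_v(u)}\Big).
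\end{equation}
Let $v$ be simple for $(\gamma,m)$, and let $e$ be the degree of $f^m$ on the
residue disc of $\gamma$. In integral coordinates centered at $\gamma$ and
$x_0$, the map $f^m$ is a power series of Weierstrass degree $e$ whose constant
term is a uniformizer. By Eisenstein's criterion, each of the $e$ points
$u\in f^{-m}(x_0)$ in this disc has $e_v(u)=e$. The map $f^{m-1}$ has degree at
most $e/e_\gamma$ on the residue disc of $f(\gamma)$, so
$e_v(f(u))\leq e/e_\gamma$.

These $e$ points therefore contribute at least $e_\gamma-1$ to the inner sum in
\eqref{eq:mean}. Distinct critical points lie in distinct residue discs, so
their contributions can be added. By Lemma~\ref{lem:simple},
\[ \liminf_{m\to\infty}\int\rho_m\,d\nu\geq\hcrit. \]

In the other direction, Theorem~\ref{thm:disc} with $k=k_0$ gives
\[ \rho_m\leq\hcrit+C\log(2D_m)/\sqrt{D_m}. \]
The nodes have bounded height, so $D_m\to\infty$ in measure by Northcott's
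theorem. Hence $\int(\rho_m-\hcrit)^+\,d\nu\to0$. The two estimates together
prove the proposition.
\end{proof}

\subsection{Arbitrary rational maps}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If a branch splits at some level in $(m+k_0,m+k]$, then the fraction
multiplying $\hcrit$ in \eqref{eq:disc} is at most $1-1/d$. For such a branch,
\begin{equation}
\label{eq:deficit}
\rho_m\leq\Big(1-\frac1d\Big)\hcrit
+C\sqrt{\frac{d^k}{D_m}}\,\log\big(2d^kD_m\big).
\end{equation}

First take $k=k_0+1$. Since $D_m\to\infty$ in measure and $\hcrit>0$,
Proposition~\ref{prop:mean} shows that the measure $\sigma_i$ of the set of
branches that split at level $i$ tends to $0$. Consequently
\[ \int\log_d(d^m/D_m)\,d\nu\leq\sum_{i\leq m}\sigma_i=o(m). \]
So $D_m\geq d^{m/2}$ outside a set of measure $o(1)$.

Now take $k=\lfloor m/4\rfloor$. Wherever $D_m\geq d^{m/2}$, the last term of
\eqref{eq:deficit} is $O(md^{-m/8})$. By Proposition~\ref{prop:mean} again,
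the branches that split at some level in $(m+k_0,\lfloor5m/4\rfloor]$ form a
set of measure $o(1)$. For large $n$, the levels in $[\eps n,n]$ are covered by
$O_\eps(1)$ such intervals, each with $m\geq\eps n/2$. This proves~(1).

For~(2), let $x$ be an unstable node of level $n$ and degree at least
$\eps d^n$. Let $i>n$ be the first level at which some branch through $x$
splits. The nodes of level $i-1$ above the conjugates of $x$ are then all
conjugate. Hence every branch through a conjugate of $x$ splits at level $i$,
and $\sigma_i\geq\eps$. This is impossible for large $n$.
\end{proof}

\subsection{Unicritical polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
\textbf{Step 1}. Let $\xi\in B$ and $m\geq1$. The node $x_m$ is unstable and has
degree at most $d^m$. By Theorem~\ref{thm:runge}, the branch $\xi$ splits at
some level in $(m,A'm]$, where the integer $A'\geq2$ does not depend on $\xi$ or
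$m$. By Theorem~\ref{thm:general}, the set of branches with this property has
measure $o(1)$ as $m\to\infty$. Therefore $\nu(B)=0$.

It follows that for some $m_0$, the stable nodes make up a proportion at least
$1-\eps$ of level $m_0$. At every later level, the nodes above them form at
most $d^{m_0}$ Galois orbits. This proves~(1), with $M=d^{m_0}$.

\medskip

\textbf{Step 2}. Let $U$ be as in~(2), and let $U_m$ be level $m$ of $T_U$. By
compactness, there is an $m_0$ such that all nodes of $U_{m_0}$ are stable and
$U$ consists of all branches through them. For $m>m_0$, each Galois orbit
$S\subseteq U_m$ then has at least $d^{m-m_0}$ elements.

The function $\rho_m$ is constant on the branches through $S$. By
Proposition~\ref{prop:mean} and \eqref{eq:rho}, for all large $m$ every such
orbit satisfies
\begin{equation}
\label{eq:orbit}
\sum_{v\notin\Sigma}n_v\sum_{u\in S}\epsilon_v
\Big(\frac1{e_v(f(u))}-\frac1{e_v(u)}\Big)\geq\tfrac12\,\hcrit\,d^{m-m_0}.
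\end{equation}
By Lemma~\ref{lem:inertia} with $k=0$, the term indexed by $u$ is at most
\[ \sum_{1\neq\zeta\in\mu_d}\lambda_v(u,\zeta u)=(d-1)\lambda_v(u,0). \]
The inner sum in \eqref{eq:orbit} is therefore at most
$(d-1)\lambda_v(f^m(0),x_0)$. By Lemma~\ref{lem:simple}, the places that are
not simple for $(0,m)$ contribute $o(d^m)$.

Suppose that $v$ is simple and also divides $f^i(0)-x_0$ for some $1\leq i<m$.
Then it divides $f^{m-i}(x_0)-x_0$ as well. Both numbers are nonzero, and one
of $i$ and $m-i$ is at most $m/2$. So these places contribute $O(d^{m/2})$ in
total.

For large $m$, there are consequently a node $u\in S$ and a simple place $v$
with $\lambda_v(u,0)>0$ such that $v$ divides no $f^i(0)-x_0$ with $1\leq i<m$.

\medskip

\textbf{Step 3}. For this $v$, the polynomial $f^{m-1}(z)-x_0$ is separable
modulo $v$. Hence the inertia group at $v$ fixes $K_{m-1}$, and $\mu_du$ is the
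only set of siblings at level $m$ that reduces to $0$. Inertia fixes all other
nodes of level $m$, and by Eisenstein's criterion it is transitive on $\mu_du$.

Conjugating by $G_\infty$ and letting $S$ vary, we see that $\Gal(K_m/K_{m-1})$
induces the whole group $\mu_d^{U_{m-1}}$ on $U_m$ for all $m$ greater than
some $m_1\geq m_0$. By induction on $m$ and compactness, the image of $G_\infty$
contains every automorphism of $T_U$ that fixes $U_{m_1}$ pointwise and
commutes with $\mu_d$ on siblings. These automorphisms form a subgroup of
finite index, which proves~(2).
\end{proof}

\begin{remark}
\label{rem:left}
Two gaps separate these results from the conjecture of Jones and Levy. First,
we have Theorem~\ref{thm:runge} only for unicritical polynomials. The same
statement for any other postcritically infinite map would give $\nu(B)=0$ for
that map, by Step~1 above. Second, Proposition~\ref{prop:mean} controls
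ramification only on average, and so it says nothing about a null set of
branches. Corollary~\ref{cor:tower} indicates what would have to be excluded:
an unstable branch with regular exponential growth at a rate below $d$
generates a tower of bounded root discriminant away from $\Sigma$.
\end{remark}

\begin{thebibliography}{BDGHT}

\bibitem[BGJT]{BGJT}
R.~L. Benedetto, D.~Ghioca, J.~Juul, and T.~J. Tucker,
\emph{Arboreal Galois groups of postcritically finite quadratic polynomials:
The strictly preperiodic case}, preprint, 2025.

\bibitem[BG]{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry},
Cambridge University Press, 2006.

\bibitem[BDGHT]{BDGHT}
A.~Bridy, J.~R. Doyle, D.~Ghioca, L.-C. Hsia, and T.~J. Tucker,
\emph{A question for iterated Galois groups in arithmetic dynamics},
Canad. Math. Bull. \textbf{64} (2021).

\bibitem[BT]{BT}
A.~Bridy and T.~J. Tucker,
\emph{Finite index theorems for iterated Galois groups of cubic polynomials},
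Math. Ann. \textbf{373} (2019).

\bibitem[CLT]{CLT}
A.~Chambert-Loir and A.~Thuillier,
\emph{Mesures de Mahler et \'equidistribution logarithmique},
Ann. Inst. Fourier \textbf{59} (2009).

\bibitem[DHJ+]{DHJ}
D.~DeMark, W.~Hindes, R.~Jones, M.~Misplon, M.~Stoll, and M.~Stoneman,
\emph{Eventually stable quadratic polynomials over $\QQ$},
New York J. Math. \textbf{26} (2020).

\bibitem[Elk]{Elkies}
N.~D. Elkies, \emph{ABC implies Mordell}, Int. Math. Res. Not. (1991).

\bibitem[FRL]{FRL}
C.~Favre and J.~Rivera-Letelier,
\emph{\'Equidistribution quantitative des points de petite hauteur sur la
droite projective}, Math. Ann. \textbf{335} (2006).

\bibitem[Gra]{Granville}
A.~Granville, \emph{ABC allows us to count squarefrees},
Int. Math. Res. Not. (1998).

\bibitem[GNT]{GNT}
C.~Gratton, K.~Nguyen, and T.~J. Tucker,
\emph{ABC implies primitive prime divisors in arithmetic dynamics},
Bull. Lond. Math. Soc. \textbf{45} (2013).

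\bibitem[HS]{HS}
P.~Habegger and H.~Schmidt,
\emph{Dynamical canonical heights and finite trees}, arXiv:2608.00774.

\bibitem[HJM]{HJM}
S.~Hamblen, R.~Jones, and K.~Madhu,
\emph{The density of primes in orbits of $z^d+c$},
Int. Math. Res. Not. (2015).

\bibitem[H10]{H10}
\emph{Hilbert's tenth problem over number fields}, preprint, arXiv:2612.08971.

\bibitem[Jon]{Jones}
R.~Jones,
\emph{Galois representations from pre-image trees: an arboreal survey},
Publ. Math. Besan\c{c}on (2013).

\bibitem[JB]{JB}
R.~Jones and N.~Boston, \emph{Settled polynomials over finite fields},
Proc. Amer. Math. Soc. \textbf{140} (2012).

\bibitem[JL]{JL}
R.~Jones and A.~Levy, \emph{Eventually stable rational functions},
Int. J. Number Theory \textbf{13} (2017).

\bibitem[Mel]{Mello}
J.~Mello,
\emph{Dobrowolski-type lower bounds for canonical heights of polynomials of
Frobenius type}, arXiv:2611.32713.

\bibitem[Pin]{Pink}
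R.~Pink,
\emph{Profinite iterated monodromy groups arising from quadratic polynomials},
arXiv:1307.5678.

\bibitem[TZ]{TZ}
T.~J. Tucker and Z.~Zhu,
\emph{A counterexample to the eventual stability conjecture},
arXiv:2610.28688.

\bibitem[YZ]{YZ}
X.~Yuan and S.-W. Zhang,
\emph{The arithmetic Hodge index theorem for adelic line bundles},
Math. Ann. \textbf{367} (2017).

\bibitem[Zha]{Zhang}
S.-W. Zhang, \emph{Small points and adelic metrics},
J. Algebraic Geom. \textbf{4} (1995).

\end{thebibliography}

\end{document}
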